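\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\qp}{\mathbb Q_p}
\newcommand{\zp}{\mathbb Z_p}
\newcommand{\Ln}{\Lambda_n}
\newcommand{\Tn}{\mathfrak T_n}
\newcommand{\cO}{\mathscr O}
\newcommand{\cF}{\mathscr F}
\newcommand{\cG}{\mathscr G}
\newcommand{\cD}{\mathscr D}
\newcommand{\cM}{\mathscr M}
\newcommand{\cX}{\mathscr X}
\newcommand{\ol}{\overline}
\newcommand{\ur}{\mathrm{ur}}
\newcommand{\spe}{\mathrm{sp}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}
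\title{\'Etale cohomology of arithmetic schemes\\ and dual Selmer groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem stated by K.\ Sato identifies the \'etale cohomology of a proper regular arithmetic scheme $X$ with coefficients in $\qp(r)$, $r\geq\dim X$, with a Bloch-Kato Selmer group. We give a short unconditional proof that this cohomology is an extension of that Selmer group by the dual of a second one. Sato's statement then follows, in its full generality, from a finiteness assertion which his proof quotes from Bloch and Kato. We show, however, that this assertion is equivalent to the statement itself and, for $r>\dim X$, to a case of Jannsen's conjecture. Thus we do \emph{not} prove Sato's statement unconditionally, except in special cases.
\end{abstract}

\section{Introduction}
Fix a prime number $p$ and a number field $K$, and put $B:=\Spec(O_K)$. We consider a proper flat morphism $\pi:X\to B$, where $X$ is regular and connected of dimension $d$ and the generic fiber $X_K$ is geometrically connected. As in \cite{S}, we impose the following condition:
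\begin{quote}
($\star$) \emph{At each place $v\mid p$, the reduced fiber is a normal crossing divisor on $X$, and $\pi$ is log smooth for the log structures defined by this divisor and by $v$.}
\end{quote}
Throughout, $r$ is an integer with $r\geq d$.

\subsection{Selmer groups and their duals}
Put $V^i:=H^i(X_{\ol K},\qp)$, and let $H^*(X,\qp(r))$ be the cohomology of the $p$-adic \'etale Tate twists, recalled in \S\ref{coeff}. The main theorem of \cite{S}, Theorem 1.1 there, asserts that $H^{2d+1}(X,\qp(d))\cong\qp$ and that, for $(i,r)\ne(2d,d)$,
\begin{equation}\tag{$C_{i,r}$}
H^{i+1}(X,\qp(r))\cong H^1_f(K,V^i(r)).
\end{equation}
Our first result computes the left hand side. By Poincar\'e duality we have
\[ W^i:=V^i(r)^*(1)\cong V^{2d-2-i}(d-r). \]

\begin{thm}[\S\ref{global}]\label{main}
We have $H^{2d+1}(X,\qp(d))\cong\qp$. For $(i,r)\ne(2d,d)$, there is an exact sequence of finite-dimensional $\qp$-vector spaces
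\[ 0\lra H^1_f(K,W^{i-1})^*\lra H^{i+1}(X,\qp(r))\lra H^1_f(K,V^i(r))\lra 0. \]
\end{thm}

The idea is to apply duality to the global cohomology groups at the outset. The twist $d-r\leq0$ is an ordinary constructible sheaf, so the ordinary Leray spectral sequence is available. Its columns $1$ and $2$ give the two Selmer groups. The only geometric point is to compare the cohomology of a closed fiber with inertia invariants. Away from $p$ this is a weight estimate. At $p$, the Artin-Schreier sequence shows that log blow-ups do not change the cohomology of the fiber, which reduces us to the known semi-stable case.

This removes the need for the complexes $\mathfrak H^m(X,\Tn(r))$ of \cite{S} and for their local structure, rigidity and finiteness theory. We also dispense with the symbol filtration on $p$-adic vanishing cycles, the pull-backs and traces between Tate twists on different schemes, the residue diagrams, alterations, and the Rapoport-Zink resolution. The duality, purity, weight and $p$-adic Hodge theorems that we cite are inputs of \cite{S} as well. We add two standard facts of toroidal geometry, and use no result proved in \cite{S}.

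\subsection{The remaining finiteness assertion}\label{gap}
Let $T\subset V^i(r)$ be a Galois stable lattice and put $A:=V^i(r)/T$. Let $H^1_f(K_v,A)$ be the image of $H^1_f(K_v,V^i(r))$, which is zero for $v\mid\infty$, and consider
\[ \alpha^{i,r}:H^1(K,A)\lra\bigoplus_{\text{all }v}H^1(K_v,A)/H^1_f(K_v,A). \]
See \S\ref{notation} for the group $G_S$ in the next statement.

\begin{thm}[\S\ref{defect}]\label{equiv}
Let $0\leq i\leq 2d-2$ and $(i,r)\ne(2d-2,d)$. The following are equivalent{\rm:}
\begin{itemize}
\item[{\rm(a)}] $(C_{i+1,r})$ holds.
\item[{\rm(b)}] $H^1_f(K,W^i)=0$.
\item[{\rm(c)}] $\Coker(\alpha^{i,r})$ is finite.
\item[{\rm(d)}] $\dim H^1_f(K,V^i(r))=[K:\Q]\dim V^i-\sum_{v\mid\infty}\dim H^0(K_v,V^i(r))$.
\end{itemize}
If $r>d$, they are also equivalent to
\begin{itemize}
\item[{\rm(e)}] $H^2(G_S,V^i(r))=0$.
\end{itemize}
The comparisons not occurring in {\rm(a)} for any such $(i,r)$ hold unconditionally.
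\end{thm}

In \cite{S} \S6.2, in the proof of Theorem 6.6, assertion (c) is taken from \cite{BK} Proposition 5.14\,(ii). (The map used there omits the infinite places and replaces $A$ by a module containing it with finite index. This changes the cokernel only by groups of finite exponent, which is immaterial by Proposition \ref{delta}\,(1).) If one grants that citation, Theorems \ref{main} and \ref{equiv} give a complete proof of \cite{S} Theorem 1.1, for all $X$, $p$, $i$ and $r\geq d$.

We do not regard this as an unconditional proof, because the citation contains the difficulty. The setting of \cite{BK} \S5 presupposes a $\Q$-vector space $\Phi$ which becomes $H^1_f$ over $\qp$ and real Deligne cohomology over $\mathbb R$; compare \cite{S} Conjecture 9.1\,(i). The right hand side of (d) is the dimension of that Deligne cohomology, so this hypothesis already includes (d). We describe the setting of \cite{BK} from memory, and no proof below depends on the description. Independently of it, (b) is a case of the Bloch-Kato conjecture and (e) is a case of Jannsen's conjecture (\cite{J} Conjecture 1 and Question 2). To our knowledge both are open even for elliptic curves; see \cite{GJS} and \cite{CD} for their use as hypotheses.

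We therefore fall short of proving $(C_{i,r})$ in general, and we consider the proof in \cite{S} to be conditional at the same point. The following cases need no conjecture.

\begin{cor}[\S\ref{cases}]\label{known}
\begin{enumerate}
\item[{\rm(1)}] $(C_{i,r})$ holds if $V^{i-1}$ is zero or is spanned, up to twist, by classes of algebraic cycles on $X_{\ol K}$. In particular it holds for $i\leq1$ and for $i\geq2d-1$, and for all $i$ if $d=1$ or $X_{\ol K}$ is cellular.
\item[{\rm(2)}] If $K=\Q$ and $X_K$ is an elliptic curve, then $(C_{i,r})$ holds for all but finitely many pairs $(i,r)$.
\end{enumerate}
\end{cor}

\subsection{Earlier work}
Apart from \cite{S}, the closest work is that of Flach and Morin (\cite{FM} \S\S9--10). They relate the cohomology of $X$ with constant coefficients to the Selmer complexes of Fontaine and Perrin-Riou \cite{FP} by means of specialization maps, assuming a $p$-adic invariant cycle conjecture. Our global argument follows their plan. The local comparison in \S\ref{local} is a part of \cite{S} \S5, for which we give a shorter proof. Away from $p$ it goes back to \cite{FM} Theorem 10.1, and the use of purity is in the spirit of Esnault \cite{E}. At $p$ the semi-stable case is due to Wu \cite{W}; reduction to this case by log blow-ups is a known device in $p$-adic Hodge theory, cf.\ \cite{N}. The Galois cohomology arguments of \S\ref{defect} are standard, cf.\ \cite{J}, \cite{FP}, \cite{Se}.

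\subsection*{Organization of this paper}
The passage to non-positive twists is made in \S\ref{coeff}. The local and global comparisons occupy \S\ref{local} and \S\ref{global}, and prove Theorem \ref{main}. Theorem \ref{equiv} and Corollary \ref{known} are proved in \S\ref{defect}.

\subsection{Notation}\label{notation}
We put $s:=d-r\leq0$ and $\Ln:=\Z/p^n\Z$, and write $(-)^*$ for the $\qp$-linear dual. Cohomology of schemes is \'etale cohomology. We fix a finite set $S$ of finite places containing those above $p$ and those where $\pi$ is not smooth. We put $U:=B\smallsetminus S$ and $G_S:=\pi_1(U)$, and identify $H^*(U,W)$ with $H^*(G_S,W)$ for a $p$-adic representation $W$ of $G_S$.

The subspace $H^1_f(K_v,W)\subset H^1(K_v,W)$ consists of the unramified classes if $v\nmid p$, and of the classes vanishing in $H^1(K_v,W\otimes B_{\rm crys})$ if $v\mid p$. The group $H^1_f(K,W)$ consists of the classes in $H^1(U,W)$ which lie in these subspaces at all $v\in S$.

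Weights refer to the geometric Frobenius $\phi$. Thus $V^m$ is pure of weight $m$ at the places of $U$ (\cite{D} 3.3.9). Exact sequences with $\qp$-coefficients are obtained by applying $\Q\otimes\varprojlim_n$ to exact sequences of finite groups, on which this functor is exact.

\section{\'Etale coefficients and duality}\label{coeff}
Let $j:X[1/p]\to X$ be the open immersion and $\iota:Z\to X$ its reduced complement. The Tate twist $\Tn(r)$ of \cite{S1}, \cite{S} is by definition the mapping fiber of the morphism
\[ \tau_{\leq r}Rj_*\Ln(r)\lra\iota_*\nu^{r-1}_{Z,n}[-r] \]
given by Kato's residue maps at the generic points of $Z$. Here $\nu^{r-1}_{Z,n}$ is the kernel of the first differential in the Gersten complex of logarithmic Hodge-Witt sheaves of degree $r-1$ on $Z$. The transition maps in $n$ are the unique morphisms extending the natural ones on $X[1/p]$.

For $r\geq d$ the truncation has no effect. Indeed, the stalks of $R^qj_*\Ln(r)$ along $Z$ are limits of cohomology groups of affine varieties of dimension $d-1$ over a field of cohomological dimension $1$. For $r>d$ we have $\nu^{r-1}_{Z,n}=0$, since $\dim Z=d-1$, and so $\Tn(r)=Rj_*\Ln(r)$.

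Put $\Tn(0):=\Ln$, and $\Tn(s):=j_!\Ln(s)$ if $s<0$. For $t=r$ or $s$, put
\[ H^q(X,\qp(t)):=\Q\otimes\varprojlim{}_n\,H^q(X,\Tn(t)). \]

We use the duality theorem of Jannsen, Saito and Sato (\cite{JSS} \S0.2, with their dualizing complex shifted by $-2d$). Let $\cM_n$ be the above Gersten complex for $r=d$, placed in degrees $0,\dots,d-1$.
\begin{quote}
\emph{There is a morphism $Rj_*\Ln(d)\to\iota_*\cM_n[-d]$, given up to sign by Kato's residue maps at the generic points of $Z$, with the following property. If $\cD_n$ is its mapping fiber and $\cF$ is a constructible $\Ln$-sheaf on $X$, then $\Ext^q_{X,\Ln}(\cF,\cD_n)$ and $H^{2d+1-q}_c(X,\cF)$ are dual finite groups, naturally in $\cF$ and $n$.}
\end{quote}
Here $H^*_c$ takes account of the real places. As $X$ is proper, it differs from $H^*$ by groups killed by $2$.

\begin{lem}\label{dual}
We have $H^q(X,\qp(r))\cong H^{2d+1-q}(X,\qp(s))^*$ for all $q$.
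\end{lem}
\begin{proof}
Since $Z$ has normal crossings, $\cM_n$ is a resolution of $\nu^{d-1}_{Z,n}$ (\cite{S2} \S2.2). A morphism $Rj_*\Ln(d)\to\iota_*\nu^{d-1}_{Z,n}[-d]$ is determined by its effect on $R^dj_*$, and hence by its effect at the generic points of $Z$. Thus $\cD_n\cong\Tn(d)$, and
\[ \Ext^q_{X,\Ln}(\Tn(s),\cD_n)\cong H^q(X,\Tn(r)), \]
where for $s<0$ we use the adjunction between $j_!$ and $j^*$. The transition maps on the right correspond to the inclusions $\Tn(s)\to\mathfrak T_{n+1}(s)$, as one checks on $X[1/p]$. Hence $\varprojlim H^q(X,\Tn(r))$ is the Pontryagin dual of $\varinjlim H^{2d+1-q}_c(X,\Tn(s))$. After tensoring with $\Q$, the latter dual becomes $H^{2d+1-q}(X,\qp(s))^*$, by the usual limit of the cohomology sequences of
$0\to\Tn(s)\to\mathfrak T_{n+n'}(s)\to\mathfrak T_{n'}(s)\to0$.
\end{proof}

\section{Selmer groups, local comparison}\label{local}
Fix a finite place $v$ and an integer $m$. Put $F:=K_v$, and let $k=k_v$ be its residue field and $I$ its inertia group. Let $\cX^\ur$ be the base change of $\cX:=X\otimes_{O_K}O_F$ to the integer ring of $F^\ur$, and let $\ol Y$ be its closed fiber. Put $W:=V^m(s)$ and
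\[ M_v:=\begin{cases}0&(v\mid p\text{ and }s<0),\\ H^m(\ol Y,\qp(s))&(\text{otherwise}).\end{cases} \]
By proper base change, $M_v$ is $\Q\otimes\varprojlim_n$ of the stalks of $R^m\pi_*\Tn(s)$ at $\ol v$. It comes with a specialization map $\spe:M_v\to W^I$.

\subsection{Comparison results}
\begin{thm}\label{loc}
The map $\spe$ and inflation induce isomorphisms
\[ H^0(k,M_v)\cong H^0(F,W),\qquad H^1(k,M_v)\cong H^1_f(F,W). \]
\end{thm}

We deduce this from the following statement, proved in \S\S\ref{away}--\ref{atp}.

\begin{prop}\label{sp}
The operator $\phi-1$ is invertible on $\Ker(\spe)$ and on $\Coker(\spe)$.
\end{prop}

\begin{proof}[Proof that Proposition \ref{sp} implies Theorem \ref{loc}]
The groups $H^0(k,-)$ and $H^1(k,-)$ are the kernel and the cokernel of $\phi-1$. Hence $H^a(k,M_v)\cong H^a(k,W^I)$, and it remains to see that $H^1(k,W^I)=H^1_f(F,W)$ in $H^1(F,W)$. For $v\nmid p$ this is the definition.

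Let $v\mid p$. A class in $H^1(k,W^I)$ is an unramified extension of $\qp$ by $W^I$. Unramified representations are crystalline, so the class lies in $H^1_f(F,W^I)$ and maps into $H^1_f(F,W)$. By the de Rham comparison theorem \cite{Fa}, $W$ is de Rham and
\[ D_{\rm dR}(W)/{\rm Fil}^0\cong H^m_{\rm dR}(X_F/F)/{\rm Fil}^s=0. \]
The formula $\dim H^1_f=\dim H^0+\dim_{\qp}D_{\rm dR}/{\rm Fil}^0$ for de Rham representations (\cite{BK} Corollary 3.8.4) now gives
\[ \dim H^1_f(F,W)=\dim H^0(k,W^I)=\dim H^1(k,W^I).\qedhere \]
\end{proof}

\subsection{Proof of Proposition \ref{sp} (the case $v\nmid p$)}\label{away}
Twisting by $s\leq0$ does not lower weights. So it suffices to show, for $s=0$, that $\Ker(\spe)$ and $\Coker(\spe)$ have weights $\geq2$. We omit the coefficients $\qp$ and factor $\spe$ as
\[ H^m(\ol Y)\cong H^m(\cX^\ur)\overset{\beta}{\lra}H^m(X_{F^\ur})\overset{\gamma}{\lra}(V^m)^I. \]
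The weights of $H^*(\ol Y)$ lie in $[0,2d-2]$, because $\ol Y$ is proper of dimension $d-1$ (\cite{D} 3.3.8). Since $\cX^\ur$ is regular, absolute purity \cite{Fu} gives $R\pi^!\Ln\cong\Ln(d-1)[2d-2]$ on $\cX^\ur$. Taking supports in the closed fiber and applying duality on $\ol Y$, we obtain
\[ H^q_{\ol Y}(\cX^\ur)\cong H^{2d-q}(\ol Y)^*(-d). \]
These groups have weights $\geq2$. By the localization sequence, so do $\Ker(\beta)$ and $\Coker(\beta)$.

By the Hochschild-Serre sequence, $\gamma$ is surjective with kernel
\[ H^1(I,V^{m-1})\cong(V^{m-1})_I(-1). \]
In particular $(V^q)^I$ has weights $\geq0$ for every $q$. It remains to prove the same for the coinvariants $(V^q)_I$.

Let $V'\subset V^q$ be the largest subspace on which $I$ acts unipotently. The kernel of $I\to\zp(1)$ has pro-order prime to $p$, so $V'$ is a direct summand and $V'_I=(V^q)_I$. The logarithm of the action of $I$ is a nilpotent equivariant map $N:V'\to V'(-1)$ with kernel $(V^q)^I$. For $a\geq0$, its power $N^a$ embeds $\Ker(N^{a+1})/\Ker(N^a)$ in $(V^q)^I(-a)$. Thus $V'$ has weights $\geq0$, and so does its quotient $(V^q)_I$.\qed

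\subsection{Proof of Proposition \ref{sp} (the case $v\mid p$)}\label{atp}
Suppose first that $s<0$. By the Hodge-Tate decomposition \cite{Fa}, $W\otimes\mathbb C_p$ is a sum of modules $\mathbb C_p(t)$ with $t<0$, which have no Galois invariants by Tate's theorem. So $\phi-1$ is injective on $W^I$. As $M_v=0$, this is the assertion.

For $s=0$ we prove that $\spe$ is bijective, using three known results.
\begin{itemize}
\item[(i)] \emph{For a proper strictly semi-stable scheme over the integer ring of a finite extension $L$ of $\qp$, specialization identifies the $\qp$-cohomology of the geometric closed fiber with the $I_L$-invariants in that of the geometric generic fiber.} This is the slope zero part of the main theorem of \cite{W} (Proposition 1.1 and Theorem 1.1 in the arXiv version).
\item[(ii)] \emph{Let $\cX$ be log smooth over $O_F$ as in $(\star)$. If $L/F$ is finite with sufficiently divisible ramification index, then the base change $\cX_1$ of $\cX$ to $O_L$, taken in fine saturated log schemes, admits a composite of log blow-ups $g:\cX_2\to\cX_1$ with $\cX_2$ strictly semi-stable over $O_L$.} See \cite{Sai}, which rests on \cite{KKMS}, and also \cite{ALT}. Strictness is obtained by starting with a barycentric subdivision.
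\item[(iii)] \emph{A fine saturated log scheme which is log smooth over $O_L$ is log regular, hence normal. A log blow-up $g$ of a log regular scheme satisfies $Rg_*\cO=\cO$} (\cite{K1} Theorems 8.2, 4.1 and 11.3; the assertions are \'etale local).
\end{itemize}
Choose $L/F$ Galois as in (ii). Both $\cX_1$ and $\cX_2$ are proper and flat over $O_L$, with generic fiber $X_L$. Let $\ol Y_1$ and $\ol Y_2$ be their geometric closed fibers. By (iii) we have $R\Gamma(\cX_1,\cO)\cong R\Gamma(\cX_2,\cO)$. Applying $-\otimes^{\mathbb L}_{O_L}\ol k$ gives
\[ H^*(\ol Y_1,\cO)\cong H^*(\ol Y_2,\cO). \]
The Artin-Schreier sequence $0\to\Z/p\Z\to\cO\to\cO\to0$ and the five lemma give the same isomorphism with $\Z/p\Z$-coefficients, and then with $\Ln$-coefficients by induction. Let $\cX_1^\ur$ be the base change of $\cX_1$ to the integer ring of $L^\ur$. By (i) for $\cX_2$ and proper base change, restriction is an isomorphism
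\begin{equation}\label{overL}
H^m(\cX_1^\ur,\qp)\cong(V^m)^{I_L}.
\end{equation}

The morphism $h:\cX_1^\ur\to\cX^\ur$ is finite and its source is normal, so it is the normalization of $\cX^\ur$ in $X_{L^\ur}$. Hence $\Gamma:=I/I_L$ acts on $\cX_1^\ur$, and the quotient is the normal scheme $\cX^\ur$. In particular $\Gamma$ is transitive on the geometric fibers of $h$, and $(h_*\Ln)^\Gamma=\Ln$. Summation over $\Gamma$ defines $t:h_*\Ln\to\Ln$ with $t\circ h^*=\#\Gamma$ and $h^*\circ t=\sum_{\sigma\in\Gamma}\sigma$. It follows that
\[ H^m(\cX^\ur,\qp)\cong H^m(\cX_1^\ur,\qp)^\Gamma. \]
Taking $\Gamma$-invariants in \eqref{overL}, we conclude that $\spe$ is bijective.\qed

\section{Selmer groups, global comparison}\label{global}
Put $\cG_n^m:=R^m\pi_*\Tn(s)$. These sheaves are constructible, so their cohomology groups on $B$ are finite. The Leray spectral sequences for $\pi$ yield
\begin{equation}\label{leray}
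E_2^{a,m}=\Q\otimes\varprojlim{}_n\,H^a(B,\cG^m_n)\Longrightarrow H^{a+m}(X,\qp(s)).
\end{equation}

\begin{prop}\label{E2}
Put $W:=V^m(s)$ and $V:=W^*(1)\cong V^{2d-2-m}(r)$. Then
\[ E_2^{a,m}\cong\begin{cases}H^0(K,W)&(a=0),\\ H^1_f(K,W)&(a=1),\\ H^1_f(K,V)^*&(a=2),\\ 0&(a\geq3).\end{cases} \]
\end{prop}
\begin{proof}
On $U$, the system $(\cG^m_n)_n$ defines the lisse $\qp$-sheaf $W$. Localization and excision at $S$ give the Mayer-Vietoris sequence
\begin{multline}\label{MV}
\dotsb\lra E_2^{a,m}\lra H^a(U,W)\oplus\bigoplus_{v\in S}H^a(k_v,M_v)\\
\lra\bigoplus_{v\in S}H^a(K_v,W)\lra E_2^{a+1,m}\lra\dotsb.
\end{multline}
By Theorem \ref{loc}, the map $H^a(k_v,M_v)\to H^a(K_v,W)$ is bijective for $a=0$, and injective with image $H^1_f(K_v,W)$ for $a=1$. This proves the cases $a=0,1$.

Let $u:U\to B$ be the inclusion. The quotient of $\cG_n^m$ by $u_!u^*\cG_n^m$ is its restriction to $S$. Since the real places contribute only $2$-torsion to compactly supported cohomology, we get an exact sequence
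\begin{equation}\label{cpt}
\dotsb\to\bigoplus_{v\in S}H^{a-1}(k_v,M_v)\overset{\partial}{\to}H^a_c(U,W)\to E_2^{a,m}\to\bigoplus_{v\in S}H^a(k_v,M_v)\to\dotsb,
\end{equation}
whose last displayed term is zero for $a\geq2$. Artin-Verdier duality (\cite{M} II.3.3) gives
\[ H^a_c(U,W)^*\cong H^{3-a}(U,V). \]
This vanishes for $a\geq3$, since $V$ is zero or of weight $2d-2-m-2r<0$.

Let $a=2$. By functoriality for $\cG^m_n\to Ru_*u^*\cG^m_n$, the map $\partial$ factors through the boundary map $\bigoplus_{v\in S}H^1(K_v,W)\to H^2_c(U,W)$. Under local Tate duality, the transpose of this boundary map is restriction. By Theorem \ref{loc}, therefore, $(E_2^{2,m})^*$ consists of the classes in $H^1(U,V)$ orthogonal to $H^1_f(K_v,W)$ for all $v\in S$. The exact annihilator of $H^1_f(K_v,W)$ is $H^1_f(K_v,V)$ by \cite{BK} Proposition 3.8, which applies at $v\mid p$ because $W$ is de Rham. Thus $(E_2^{2,m})^*\cong H^1_f(K,V)$.
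\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
As $V^m(s)$ has weight $m-2s$, we have $E_2^{0,m}=0$ unless $m=s=0$, in which case $E_2^{0,0}=\qp$. All other non-zero terms lie in columns $1$ and $2$. So \eqref{leray} degenerates. It gives $H^0(X,\qp)=\qp$ and, for $(i,r)\ne(2d,d)$, an exact sequence
\[ 0\lra H^1_f(K,V^i(r))^*\lra H^{2d-i}(X,\qp(s))\lra H^1_f(K,W^{i-1})\lra0, \]
whose outer terms are $E_2^{2,2d-2-i}$ and $E_2^{1,2d-1-i}$. Now dualize and apply Lemma \ref{dual}.
\end{proof}

\section{The dual Selmer group}\label{defect}
\subsection{Three formulas for its dimension}
Let $0\leq i\leq2d-2$ and $(i,r)\ne(2d-2,d)$. Put $V:=V^i(r)$, $W:=W^i$ and $m:=2d-2-i$. Then $W$ has weight $2r-2-i>0$.

\begin{prop}\label{delta}
Put $\delta:=\dim H^1_f(K,W)$.
\begin{enumerate}
\item[{\rm(1)}] $\Coker(\alpha^{i,r})$ is cofinitely generated over $\zp$, of corank $\delta$.
\item[{\rm(2)}] $\dim H^1_f(K,V)=\delta+[K:\Q]\dim V-\sum_{v\mid\infty}\dim H^0(K_v,V)$.
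\item[{\rm(3)}] If $r>d$, then $H^2(G_S,V)\cong H^1_f(K,W)^*$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Put $T':=\Hom(T,\zp(1))\subset W$, and let $P\subset H^1(G_S,T')$ be the inverse image of $H^1_f(K,W)$. It is finitely generated over $\zp$, of rank $\delta$. By \cite{BK} Proposition 3.8, the annihilator of $H^1_f(K_v,A)$ in $H^1(K_v,T')$ is the inverse image of $H^1_f(K_v,W)$. For $v\in U$ this is the group of unramified classes, as $T'$ is unramified and torsion-free.

Let $\Sigma$ be a finite set of places containing $S$ and the infinite places, and let $G_\Sigma$ be the Galois group of the maximal extension of $K$ unramified outside $\Sigma$. By Poitou-Tate duality (\cite{M} I.4.10), the images of $H^1(G_\Sigma,A)$ and $H^1(G_\Sigma,T')$ in the local cohomology at $\Sigma$ are exact annihilators. So the cokernel of
\[ H^1(G_\Sigma,A)\lra\bigoplus_{v\in\Sigma}H^1(K_v,A)/H^1_f(K_v,A) \]
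is dual to the image of $P$ in $\prod_{v\in\Sigma}H^1(K_v,T')$. Pass to the limit over $\Sigma$. Since $P$ is compact, $\Coker(\alpha^{i,r})$ is dual to the image of $P$ in $\prod_vH^1(K_v,T')$. It remains to show that an everywhere locally trivial cocycle $c:G_S\to T'$ has zero class in $H^1(G_S,W)$. We follow Serre \cite{Se}.

The set of $g\in G_S$ with $c(g)\in(g-1)T'$ is closed and contains all decomposition groups. By Chebotarev's theorem it is all of $G_S$. Hence $c$ vanishes on the kernel of $G_S\to GL(W)$, and factors through the image $G$, a compact $p$-adic Lie group. Let $\phi\in G$ be a Frobenius element at a place of $U$. As $\phi-1$ is invertible on $W$, we can modify $c$ by a $W$-valued coboundary so that $c(\phi)=0$. Then $c(\phi g\phi^{-1})=\phi\,c(g)$.

The continuous homomorphism $G\to W\rtimes G$, $g\mapsto(c(g),g)$, is analytic, and the derivative ${\rm Lie}(G)\to W$ of $c$ commutes with $\phi$. But ${\rm Lie}(G)\subset{\rm End}(W)$ has weight $0$ and $W$ has positive weight, so the derivative is zero. Our homomorphism therefore agrees with $g\mapsto(0,g)$ on an open subgroup. Restriction to an open subgroup is injective on $H^1(G,W)$, so the class of $c$ is zero.

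(2) Take Euler characteristics in \eqref{MV}. Those of $H^*(k_v,M_v)$ are zero. Tate's formulas (\cite{M} I.2.8, I.5.1) give
\[ \sum_{v\in S}\chi(K_v,W)=-[K:\Q]\dim W, \]
\[ \chi(U,W)=\sum_{v\mid\infty}\dim H^0(K_v,W)-[K:\Q]\dim W. \]
Since $H^0(K,W)=0$, Proposition \ref{E2} yields
\[ \dim H^1_f(K,V)-\delta=\sum_{v\mid\infty}\dim H^0(K_v,W). \]
Finally, $\dim H^0(K_v,W)+\dim H^0(K_v,V)=[K_v:\mathbb R]\dim V$ for $v\mid\infty$.

(3) For $s<0$, each $M_v$ is zero or has positive weights, so $H^*(k_v,M_v)=0$. By \eqref{cpt} we get $H^1_f(K,W)\cong E_2^{1,m}\cong H^1_c(U,W)\cong H^2(U,V)^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{equiv}]
Counting dimensions in Theorem \ref{main} shows that (a) and (b) are equivalent. By Proposition \ref{delta}, each of (c), (d) and (e) says that $\delta=0$. In the remaining comparisons, the left term of the sequence in Theorem \ref{main} is zero or $H^1_f(K,\qp)^*$. By Theorem \ref{loc} for $X=B$, the group $H^1_f(K,\qp)$ consists of everywhere unramified characters. It is zero because the class group is finite.
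\end{proof}

\subsection{Unconditional cases}\label{cases}
\begin{proof}[Proof of Corollary \ref{known}]
(1) Over a suitable finite extension $L/K$ containing $\sqrt{-1}$, the representation $V^{i-1}$ is a sum of copies of $\qp(-a)$ with $a\leq d-1$. Then $W^{i-1}$ is a sum of copies of $\qp(t)$ with $t=a+1-r\leq0$. Restriction embeds $H^1_f(K,W^{i-1})$ in $H^1_f(L,W^{i-1})$, so by Theorem \ref{main} it suffices to show that $H^1_f(L,\qp(t))=0$.

We have just seen this for $t=0$. For $t<0$, Proposition \ref{delta}\,(3) for $\Spec(O_L)$ shows that the group is dual to $H^2(O_L[1/p],\qp(1-t))$. This vanishes by Soul\'e's theorem, as $1-t\geq2$ (\cite{So} Th\'eor\`eme 5; see \cite{DF} \S8 for $p=2$).

(2) By (1) and Theorem \ref{equiv}, we must show that $H^2(G_S,V^1(r))=0$ for almost all $r$. We use the relation with Iwasawa theory explained in \cite{J}. Put $\Delta:={\rm Gal}(\Q(\mu_{p^\infty})/\Q)$ and
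\[ \mathbf H:=\varprojlim{}_n\,H^2\big(\Z[\mu_{p^n},1/S],H^1(X_{\ol\Q},\zp)\big). \]
By modularity \cite{BCDT} and Kato's theorem (\cite{K2} Theorem 12.4\,(1)), $\mathbf H$ is a finitely generated torsion $\zp[[\Delta]]$-module. Kato inverts only $p$; the other primes of $S$ contribute limits of local $H^2$'s, which are finitely generated over $\zp$. Thus $\mathbf H\otimes\Q$ is finite-dimensional over $\qp$. By descent in the top degree, $H^2(G_S,V^1(r))$ is the space of $\Delta$-coinvariants of $\mathbf H\otimes_{\zp}\qp(r)$, and this is non-zero for only finitely many $r$.
\end{proof}

\begin{thebibliography}{KKMS}
\small
\bibitem[ALT]{ALT} K. Adiprasito, G. Liu, M. Temkin, Semistable reduction in characteristic 0. arXiv:1810.03131.
\bibitem[BK]{BK} S. Bloch, K. Kato, $L$-functions and Tamagawa numbers of motives. In: The Grothendieck Festschrift I, Birkh\"auser, 1990, 333--400.
\bibitem[BCDT]{BCDT} C. Breuil, B. Conrad, F. Diamond, R. Taylor, On the modularity of elliptic curves over $\Q$: wild 3-adic exercises. J. Amer. Math. Soc. 14 (2001).
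\bibitem[CD]{CD} D. Corwin, I. Dan-Cohen, $p$-adic periods and Selmer scheme images. arXiv:2601.16591.
\bibitem[D]{D} P. Deligne, La conjecture de Weil II. Publ. Math. IH\'ES 52 (1980).
\bibitem[DF]{DF} W. Dwyer, E. Friedlander, Algebraic and etale $K$-theory. Trans. Amer. Math. Soc. 292 (1985).
\bibitem[E]{E} H. Esnault, Deligne's integrality theorem in unequal characteristic and rational points over finite fields. Ann. of Math. 164 (2006).
\bibitem[Fa]{Fa} G. Faltings, Crystalline cohomology and $p$-adic Galois-representations. In: Algebraic Analysis, Geometry, and Number Theory, Johns Hopkins Univ. Press, 1989.
\bibitem[FM]{FM} M. Flach, B. Morin, On the Weil-\'etale topos of regular arithmetic schemes. Doc. Math. 17 (2012); arXiv:1010.3833.
\bibitem[FP]{FP} J.-M. Fontaine, B. Perrin-Riou, Autour des conjectures de Bloch et Kato. In: Motives, Proc. Sympos. Pure Math. 55, Part 1, 1994.
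\bibitem[Fu]{Fu} K. Fujiwara, A proof of the absolute purity conjecture (after Gabber). Adv. Stud. Pure Math. 36 (2002).
\bibitem[GJS]{GJS} S. Ghosh, S. Jha, S. Shekhar, Iwasawa theory of fine Selmer groups over global fields. arXiv:2201.01751.
\bibitem[J]{J} U. Jannsen, On the $\ell$-adic cohomology of varieties over number fields and its Galois cohomology. In: Galois Groups over $\Q$, Springer, 1989, 315--360.
\bibitem[JSS]{JSS} U. Jannsen, S. Saito, K. Sato, \'Etale duality for constructible sheaves on arithmetic schemes. J. Reine Angew. Math. 688 (2014); arXiv:0910.3759.
\bibitem[K1]{K1} K. Kato, Toric singularities. Amer. J. Math. 116 (1994).
\bibitem[K2]{K2} K. Kato, $p$-adic Hodge theory and values of zeta functions of modular forms. Ast\'erisque 295 (2004).
\bibitem[KKMS]{KKMS} G. Kempf, F. Knudsen, D. Mumford, B. Saint-Donat, Toroidal Embeddings I. Lecture Notes in Math. 339, Springer, 1973.
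\bibitem[M]{M} J. S. Milne, Arithmetic Duality Theorems, 2nd ed. BookSurge, 2006.
\bibitem[N]{N} W. Nizio{\l}, Semistable conjecture via $K$-theory. Duke Math. J. 141 (2008).
\bibitem[Sai]{Sai} T. Saito, Log smooth extension of a family of curves and semi-stable reduction. J. Algebraic Geom. 13 (2004).
\bibitem[S]{S} K. Sato, \'Etale cohomology of arithmetic schemes and zeta values of arithmetic surfaces. arXiv:2001.09845.
\bibitem[S1]{S1} K. Sato, $p$-adic \'etale Tate twists and arithmetic duality. Ann. Sci. \'Ecole Norm. Sup. 40 (2007).
\bibitem[S2]{S2} K. Sato, Logarithmic Hodge-Witt sheaves on normal crossing varieties. Math. Z. 257 (2007).
\bibitem[Se]{Se} J.-P. Serre, Sur les groupes de congruence des vari\'et\'es ab\'eliennes I, II. Izv. Akad. Nauk SSSR Ser. Mat. 28 (1964), 35 (1971).
\bibitem[So]{So} C. Soul\'e, $K$-th\'eorie des anneaux d'entiers de corps de nombres et cohomologie \'etale. Invent. Math. 55 (1979).
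\bibitem[W]{W} Y.-T. Wu, On the $p$-adic local invariant cycle theorem. Math. Z. 285 (2017); arXiv:1511.08323.
\end{thebibliography}
\end{document}
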